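\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\bin}{Bin}

\title{Short proofs for long paths and cycles in random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a graph of minimum degree at least $k$, and keep each of its edges
independently with probability $c/k$.
Ehard and Joos proved that the resulting graph asymptotically almost surely
has a path of length $(1-(1+\epsilon(c))ce^{-c})k$,
where $\epsilon(c)\to 0$ as $c\to\infty$.
We give a short proof of this theorem, with $\epsilon(c)=O(c^{-1/2})$.
It quotes only P\'osa's lemma and the inequalities of Chernoff and Chebyshev;
in particular, it does not assume Frieze's theorem for complete $G$.
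A separate short argument yields a cycle of length $(1-O(c^{-1/4}))k$,
which improves their bound $(1-O(c^{-1/5}))k$.
\end{abstract}

\section{Introduction}

For constant $c$, the Erd\H{o}s--R\'enyi random graph $G(n,c/n)$ has about
$(1+c)e^{-c}n$ vertices of degree at most one,
and a path can visit only two of them.
For large $c$ this is essentially the only obstruction to a spanning path or cycle.
After work of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS81},
Fernandez de la Vega~\cite{Veg79}, Bollob\'as~\cite{Bol82},
and Bollob\'as, Fenner and Frieze~\cite{BFF84},
this was established by Frieze.

\begin{theorem}[Frieze~\cite{Fri86}]\label{thm:frieze}
Asymptotically almost surely (a.a.s.), $G(n,c/n)$ has a cycle of length at least
$(1-(1+\epsilon(c))ce^{-c})n$, where $\epsilon(c)\to0$ as $c\to\infty$.
\end{theorem}

Krivelevich, Lee and Sudakov~\cite{KLS15} replaced the complete graph
by an arbitrary finite simple graph $G$ of minimum degree at least $k$.
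Write $G_p$ for the random spanning subgraph that keeps each edge of $G$
independently with probability $p$.
Let $\alpha'(c)$ be the supremum of all $\alpha\geq0$ such that,
for every sequence of such graphs with $k\to\infty$,
the graph $G_{c/k}$ a.a.s.\ has a path of length at least $\alpha k$.
Define $\beta'(c)$ in the same way for cycles.
It is shown in~\cite{KLS15} that $\alpha'(c)=1-O(c^{-1/2})$ and that
$\beta'(c)\to1$ as $c\to\infty$,
and Riordan~\cite{Rio14} found a short proof of the latter.
Our main purpose is a simple proof of the sharp result for paths.

\begin{theorem}[Ehard and Joos~\cite{EJ18}]\label{thm:path}
We have
\begin{align*}
	\alpha'(c)=1-(1+\epsilon(c))ce^{-c},
\end{align*}
where $\epsilon(c)\to0$ as $c\to\infty$.
\end{theorem}

The proof gives $\epsilon(c)=O(c^{-1/2})$.
Ehard and Joos also showed that $\beta'(c)=1-O(c^{-1/5})$.
We do not need this for Theorem~\ref{thm:path},
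but in the last section we reprove it with a better exponent.

\begin{theorem}\label{thm:cycle}
If $c$ is sufficiently large, then $\beta'(c)\geq 1-12c^{-1/4}$.
\end{theorem}

The proof of Theorem~\ref{thm:path} in~\cite{EJ18} has two substantial parts.
The first reduces the problem to almost complete graphs, called pseudo-cliques.
It uses the bound on $\beta'(c)$, a result of~\cite{KLS15} on bipartite graphs,
and a case analysis with three rounds of exposure.
The second extends Theorem~\ref{thm:frieze} to pseudo-cliques
by retracing Frieze's argument, with its several families of exceptional vertices.

We keep this division, as well as the idea from~\cite{KLS15,EJ18} of leaving
a long cycle towards a subgraph of large minimum degree, and we simplify both parts.
In the first, a depth-first search that is allowed to rotate its path finds either
a path of length $k$ or a pseudo-clique (Lemma~\ref{lem:dense}).
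This makes the cycle theorem and the bipartite case unnecessary.
In the second, we delete a single set, which maximizes $2|X|-|N(X)|$ among small sets $X$.
The remaining graph is an expander by maximality,
and one count of forests shows that almost all deleted vertices have degree at most one.
This part (Section~\ref{sec:pseudo}) contains a complete proof of Theorem~\ref{thm:frieze}.

Rotations are due to P\'osa~\cite{Pos76}, and Angluin and Valiant~\cite{AV79}
used them while exposing edges one at a time.
Our way of counting the tests of a search comes from
Krivelevich and Sudakov~\cite{KS13}.
Deleting an extremal non-expanding set is a standard way to obtain an expander,
and the plan of finding a large Hamiltonian subgraph of $G(n,c/n)$
goes back to~\cite{Bol82,BFF84,Fri86}.

Much finer results on $G(n,c/n)$ have been obtained by Anastos and Frieze~\cite{AF21}.
For general $G$, Glebov, Naves and Sudakov~\cite{GNS17} determined the threshold
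for a cycle of length at least $k+1$.
Christoph, M\"uyesser and Wigderson~\cite{CMW26} recently showed that
$\beta'(c)\to 1$ remains true if only the average degree is at least $k$.

\section{Preliminaries}

Throughout, $c$ is a sufficiently large constant,
$k$ is sufficiently large in terms of $c$, and
\begin{align*}
	p=\frac{c}{k},\qquad \gamma=100c^{-1/2}.
\end{align*}
The terms a.a.s.\ and $o(\cdot)$ refer to $k\to\infty$ and are uniform in $G$.
Constants in $O(\cdot)$ are absolute.
For a vertex set $X$ of a graph $H$, we write $N_H(X)$ for the set of vertices
outside $X$ with a neighbor in $X$.

To \emph{test} an edge of $G$ is to reveal whether it lies in the random subgraph.
If it does, the test is \emph{positive}.

\begin{lemma}\label{lem:tests}
Let $0<\rho\leq1$. Suppose that an algorithm tests distinct edges of $G$
for membership in $G_\rho$, choosing each edge on the basis of the earlier answers.
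Then a.a.s., at every moment, the number $t$ of tests and the number $s$ of
positive tests made so far satisfy $t\leq 2(s+\log k)/\rho$.
\end{lemma}

\begin{proof}
We may read the answers from an infinite sequence of independent trials
with success probability $\rho$.
If the inequality fails for some value of $s$, then the first
$\lceil 2(s+\log k)/\rho\rceil$ trials contain at most $s$ successes.
Chernoff's inequality states that $\bP[X\leq \bE X/2]\leq e^{-\bE X/8}$ for binomial $X$,
so this has probability at most $e^{-(s+\log k)/4}$.
The sum over all $s\geq0$ is $o(1)$.
\end{proof}

\emph{Depth-first search} (DFS) partitions the vertices into a path $P$,
a set $U$ of unvisited vertices and a set $R$ of discarded vertices.
Initially all vertices are in $U$.
If $P$ is empty, a vertex of $U$ is moved to $P$ as a new root.
If the last vertex of $P$ has an untested edge to $U$, one such edge is tested,
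and $P$ is extended along it if the test is positive.
If it has none, it is moved to $R$.
Two properties follow directly.
\begin{enumerate}[(I)]
	\item\label{dfs1} At all times, every edge between $R$ and $U$
	has been tested negatively.
	\item\label{dfs2} At the end, the positive edges form a rooted spanning forest,
	and every untested edge joins a vertex to one of its ancestors.
\end{enumerate}

A \emph{booster} of a graph is a non-edge whose addition creates
a Hamilton cycle or increases the length of a longest path.
We use P\'osa's lemma in its usual form; see~\cite[Section~2.3]{Kri15}.

\begin{lemma}[P\'osa~\cite{Pos76}]\label{lem:posa}
Let $m$ be a positive integer, and let $J$ be a connected non-Hamiltonian graph
with $|N_J(X)|\geq2|X|$ for all sets $X$ of at most $m$ vertices.
Then $J$ has at least $(m+1)^2/2$ boosters.
\end{lemma}

\section{Auxiliary Results}

The first lemma says that only an almost complete subgraph
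can prevent a path of length $k$.

\begin{lemma}\label{lem:dense}
Let $G$ have minimum degree at least $k$.
Suppose that no non-empty set of at most $k$ vertices induces a subgraph
of minimum degree at least $(1-\gamma/4)k$.
Then $G_p$ a.a.s.\ has a path of length $k$.
\end{lemma}

\begin{proof}
Let $\delta=\gamma/20=5c^{-1/2}$.
We add one rule to DFS.
Call a vertex of $P=v_1\ldots v_\ell$ \emph{open} if it has an untested edge to $U$,
and \emph{closed} otherwise. A closed vertex never becomes open again.
An empty path is restarted as before, and all other steps are as follows.
\begin{enumerate}[(1)]
	\item If $v_\ell$ is open, test an untested edge from $v_\ell$ to $U$.
	If the test is positive, extend $P$.
	\item Otherwise, if there is an untested edge $v_\ell v_i$
	such that $v_{i+1}$ is open, test it.
	If the test is positive, \emph{rotate} $P$ to
	$v_1\ldots v_iv_\ell v_{\ell-1}\ldots v_{i+1}$.
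	\item If neither rule applies, move $v_\ell$ to $R$.
\end{enumerate}
We stop as soon as $P$ has $k+1$ vertices or $|R|\geq\delta k$.
Thus at most $1.1k$ vertices are visited.

A rotation produces an open last vertex.
Rule~(1) then applies until $P$ is extended or this vertex becomes closed.
Each of these two events occurs at most $1.1k$ times,
so there are at most $2.2k$ rotations and at most $3.3k$ positive tests.
By Lemma~\ref{lem:tests}, we may assume that at most $7k^2/c$ edges are tested.
Call a vertex \emph{busy} if at least $\delta k$ of its edges are tested during the whole run.
There are at most $14k/(\delta c)<\delta k$ busy vertices.

Suppose that we stop with $|R|\geq\delta k$.
Then some discarded vertex $x$ is not busy.
Consider the moment just before $x$ is discarded,
when $\ell\leq k$ and $|R|<\delta k$.
The vertex $x$ has at least $(1-\delta)k$ untested edges.
None of them leads to $U$, so at least $(1-2\delta)k$ lead to vertices $v_i$ of $P$.
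As rule~(2) does not apply, each corresponding $v_{i+1}$ is closed.
Hence the set $Q$ of closed vertices of $P$ that are not busy satisfies
$(1-3\delta)k\leq|Q|\leq k$.

A vertex of $Q$ has at most $\delta k$ neighbors in $U$,
because all its edges to $U$ have been tested.
It has at most $\delta k$ neighbors in $R$ and at most $3\delta k$ in $V(P)\sm Q$.
So $G[Q]$ has minimum degree at least $(1-5\delta)k=(1-\gamma/4)k$, a contradiction.
Therefore we stop with a path of length $k$.
\end{proof}

The second lemma will attach a path to a cycle.
Similar statements are used in~\cite{KLS15,EJ18}.

\begin{lemma}\label{lem:exit}
Let $A$ and $B$ be disjoint vertex sets of a graph $G$
that are joined by at least $k^{4/3}$ edges.
Suppose that $|A|\leq2k$ and that $G[B]$ has minimum degree at least $\gamma k$.
Then $G_p$ a.a.s.\ has a path of length at least $\gamma k/3$
with its first vertex in $A$ and all other vertices in $B$.
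\end{lemma}

\begin{proof}
In $G[A\cup B]$, contract $A$ to a vertex $a$, keeping parallel edges.
Run DFS from $a$ until $a$ is discarded or at least $\gamma k/2$ vertices of $B$ are visited.
Suppose that by then $t$ edges are tested,
$s$ vertices of $B$ are visited, and $r$ of these are discarded.
There have been exactly $s$ positive tests,
and each discarded vertex of $B$ has tested at least $\gamma k/2$ edges.
By Lemma~\ref{lem:tests}, a.a.s.
\begin{align*}
	\frac{r\gamma k}{2}\leq t\leq\frac{2(s+\log k)k}{c},
	\qquad\text{and so}\qquad r\leq\frac{s+\log k}{4}.
\end{align*}
If $a$ is discarded, then $r=s$ and hence $s\leq\log k$.
By~(\ref{dfs1}), the vertex $a$ then has at most $t+2ks\leq3k\log k$ edges, a contradiction.
Thus $s\geq\gamma k/2$, and the current path has length $s-r\geq\gamma k/3$.
\end{proof}

\section{Long Cycles in Pseudo-Cliques}\label{sec:pseudo}

By a \emph{pseudo-clique} we mean a non-empty graph with at most $(1+\gamma)k$ vertices
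and minimum degree at least $(1-\gamma)k$.
Each of its vertices has at most $2\gamma k$ non-neighbors.
We reserve a small part of the edge probability for a second round, and set
\begin{align*}
	\eta=10^4\gamma,\qquad q=\frac{c-\eta}{k},\qquad \pi(d)=\bP[\bin(d,q)\leq1].
\end{align*}
The function $\pi$ is non-increasing,
and $\pi(d)\to(1+\lambda)e^{-\lambda}$ if $dq\to\lambda$. Hence
\begin{align}\label{eq:pi}
	\pi(d)\leq
	\begin{cases}
		e^{-2c/3} & \text{if } d\geq(1-\gamma)k,\\
		(1+c)e^{\eta-c} & \text{if } d\geq k-\sqrt k.
	\end{cases}
\end{align}
For a pseudo-clique $G$, let $\mu(G)=\sum_{v}\pi(d_G(v))$.
By~\eqref{eq:pi},
\begin{align}\label{eq:mu}
	\mu(G)+2e^{-c}k\leq 2e^{-2c/3}k.
\end{align}
Call a vertex set $X$ \emph{linked} in a graph $H$ if every vertex of $X$
is at distance at most $2$ in $H$ from another vertex of $X$.

\begin{lemma}\label{lem:typical}
Let $G$ be a pseudo-clique. Then $H=G_q$ a.a.s.\ satisfies the following.
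\begin{enumerate}[(a)]
	\item\label{low} At most $\mu(G)+e^{-c}k$ vertices have degree at most $1$.
	\item\label{joined} There is an edge between any two disjoint sets
	of at least $3\gamma k$ vertices each.
	\item\label{linked} Every linked set $X$ with $|X|\leq k/8$ and $|N_H(X)|\leq2|X|$
	has fewer than $e^{-c}k$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|V(G)|$.

(\ref{low}) The number of these vertices has mean $\mu(G)$.
For $u\neq v$, the events $d_H(u)\leq1$ and $d_H(v)\leq1$ are independent given
the state of the pair $uv$, so their covariance is at most $q$.
The variance is thus at most $n+n^2q=o(k^2)$, and Chebyshev's inequality applies.

(\ref{joined}) Two such sets are joined by at least $3\gamma^2k^2$ edges of $G$.
So the probability of failure is at most $4^ne^{-3\gamma^2k^2q}=o(1)$.

(\ref{linked}) Let $X$ be a counterexample, and put $Y=X\cup N_H(X)$,
$m=|X|$ and $y=|Y|$. Then $e^{-c}k\leq m\leq y\leq3m\leq3k/8$.
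Since $X$ is linked, every component of $H[Y]$ contains at least two vertices of $X$.
So $H[Y]$ has a rooted spanning forest with $r\leq m/2$ roots.
In addition, $G$ has at least $(5/8-\gamma)km$ edges between $X$ and $V(G)\sm Y$,
and none of them lies in $H$.
For fixed $X$ and $Y$, this last event has probability at most $e^{-0.6cm}$
and is independent of $H[Y]$.

Given $m$, $y$ and $r$, we choose $Y$, then $X$ and the set of roots,
and then a parent for each vertex that is not a root.
As $yq\geq e^{-c}$, the probability of a counterexample with these parameters is at most
\begin{align*}
	\binom ny4^y(yq)^{y-r}e^{-0.6cm}
	&\leq(4enq)^y(yq)^{-r}e^{-0.6cm}\\
	&\leq(12c)^{3m}e^{0.5cm}e^{-0.6cm}\leq2^{-m}.
\end{align*}
There are at most $k^3$ triples $(m,y,r)$, and $k^32^{-e^{-c}k}=o(1)$.
\end{proof}

\begin{theorem}\label{thm:pseudo}
If $G$ is a pseudo-clique, then $G_p$ a.a.s.\ has a cycle
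that misses at most $\mu(G)+2e^{-c}k$ vertices.
\end{theorem}

\begin{proof}
Since $q+\eta/k=p$, it suffices to find the cycle in the union of
independent random subgraphs $H=G_q$ and $F=G_{\eta/k}$.
Fix $H$ as in Lemma~\ref{lem:typical}, and let
\begin{align*}
	f(X)=2|X|-|N_H(X)|.
\end{align*}
Among all sets of at most $k/8$ vertices, including the empty set,
choose $B$ with $f(B)$ maximum and, subject to this, with $|B|$ minimum.

We first bound $|B|$.
Let $B_0$ consist of the vertices of $B$ that have no other vertex of $B$
within distance $2$ in $H$. Then $B_1=B\sm B_0$ is linked.
Note that $f(X\cup X')=f(X)+f(X')$ whenever $X$ and $X'$ are at distance at least $3$.
So every $v\in B_0$ satisfies $2-d_H(v)=f(B)-f(B\sm\{v\})>0$,
that is, $d_H(v)\leq1$.
Similarly, $f(B_1)=f(B)-f(B_0)\geq0$.
Applying (\ref{low}) to $B_0$ and (\ref{linked}) to $B_1$,
and then using~\eqref{eq:mu}, we obtain
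\begin{align*}
	|B|\leq\mu(G)+2e^{-c}k\leq k/40.
\end{align*}
It remains to make $J=H-B$ Hamiltonian by adding edges of $F$.

If $X\subseteq V(J)$ and $|X|\leq k/10$, then $|B\cup X|\leq k/8$, and therefore
\begin{align*}
	0\geq f(B\cup X)-f(B)\geq2|X|-|N_J(X)|.
\end{align*}
In particular, every component of $J$ has more than $k/10$ vertices,
so $J$ is connected by~(\ref{joined}).
By Lemma~\ref{lem:posa}, every non-Hamiltonian graph on $V(J)$ that contains $J$
has at least $k^2/200$ boosters.
Next, as in~\cite{BKS12}, run DFS on $J$ until $|R|=|U|$.
There is no edge of $J$ between $R$ and $U$,
so by~(\ref{joined}) the current path misses at most $6\gamma k$ vertices of $J$.

Now, as long as $J$ is not Hamiltonian and one of its boosters is an edge of $G$
not yet tested for membership in $F$, test this edge and add it to $J$ if it lies in $F$.
At most $6\gamma k+1$ tests are positive.
By Lemma~\ref{lem:tests}, a.a.s.\ at most $13\gamma k^2/\eta<k^2/400$ tests are made.
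Also, $G$ has at most $2\gamma k^2<k^2/400$ non-edges.
So we never run out of boosters to test, and the process ends with a Hamiltonian graph.
\end{proof}

\section{Long Paths}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The variance bound in the proof of Lemma~\ref{lem:typical}(\ref{low}) shows that
$(K_{k+1})_p$ a.a.s.\ has $((1+c)e^{-c}+o(1))k$ vertices of degree at most $1$.
Hence $\alpha'(c)\leq1-ce^{-c}$.
Now let $G$ have minimum degree at least $k$.
We show that $G_p$ a.a.s.\ has a path of length at least
\begin{align}\label{eq:goal}
	\left(1-\left(1+O(c^{-1/2})\right)ce^{-c}\right)k.
\end{align}

By Lemma~\ref{lem:dense}, we may assume that $G$ has an induced pseudo-clique
on at least $(1-\gamma/4)k$ vertices.
Let $W$ be a largest vertex set that induces a pseudo-clique,
and let $Z$ be the set of vertices of $W$ with at least $\sqrt k$ neighbors outside $W$.
Reveal the edges of $G_p$ inside $W$.
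By Theorem~\ref{thm:pseudo} and~\eqref{eq:mu}, they a.a.s.\ contain a cycle $C$ with
\begin{align}\label{eq:C}
	|C|\geq|W|-\mu(G[W])-2e^{-c}k\geq|W|-2e^{-2c/3}k.
\end{align}
If $|W|>(1+\gamma)k-1$, then $|C|>k$ and we are done.
Otherwise, by the maximality of $W$, every vertex outside $W$
has fewer than $(1-\gamma)k$ neighbors in $W$,
and hence at least $\gamma k$ neighbors outside $W$.

Suppose that $|Z|\geq e^{-c/2}k$.
By~\eqref{eq:C}, the cycle $C$ contains at least half of $Z$,
so at least $k^{4/3}$ edges of $G$ join $V(C)$ to $V(G)\sm W$.
No edge meeting $V(G)\sm W$ has been revealed,
so we can apply Lemma~\ref{lem:exit} to these two sets.
Going around $C$ and then along the path from that lemma,
we a.a.s.\ obtain a path of length at least
\begin{align*}
	\left(1-\frac\gamma4-2e^{-2c/3}+\frac\gamma3\right)k-1\geq k.
\end{align*}

Finally, suppose that $|Z|<e^{-c/2}k$.
The vertices of $W\sm Z$ have degree at least $k-\sqrt k$ in $G[W]$.
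Thus $|W|\geq k-\sqrt k$, and~\eqref{eq:pi} gives
\begin{align*}
	\mu(G[W])\leq(1+\gamma)(1+c)e^{\eta-c}k+e^{-c/2}e^{-2c/3}k
	=\left(1+O(c^{-1/2})\right)ce^{-c}k.
\end{align*}
By~\eqref{eq:C}, the cycle $C$ itself contains a path as in~\eqref{eq:goal}.
\end{proof}

\section{Long Cycles}

Like~\cite{EJ18}, we follow Riordan's strategy~\cite{Rio14}
of combining overlapping chords of a path in the DFS forest.
We find this path more directly, by splitting almost all of the forest
into few vertical paths (paths from a vertex to one of its ancestors).

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $G$ have $n$ vertices and minimum degree at least $k$, and let $\delta=4c^{-1/4}$.
Run DFS to the end, and let $T$ be the resulting spanning forest of $G_p$.
By Lemma~\ref{lem:tests}, we may assume that at most $3nk/c$ edges are tested.
Given the run, the untested edges lie in $G_p$ independently with probability $p$.
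By~(\ref{dfs2}), each of them joins a vertex to an ancestor.
We call the distance of its ends in $T$ its \emph{span}.

If at least $nk/c$ untested edges have span greater than $(1-3\delta)k$,
then with probability at least $1-e^{-n}$ one of them lies in $G_p$
and closes a sufficiently long cycle.
So assume that there are fewer.
Delete them and all tested edges from $G$, at most $4nk/c$ edges in total.

Call a vertex \emph{light} if it has at most $\delta k$ proper descendants in $T$,
and \emph{heavy} otherwise.
A light vertex now has degree at most $(1-2\delta)k$,
so there are at most $4n/(\delta c)$ light vertices.
The heavy vertices without a heavy child have disjoint sets
of more than $\delta k$ light descendants.
Hence the heavy vertices can be partitioned into
$\ell\leq4n/(\delta^2ck)$ vertical paths of $T$.

Delete also the remaining edges that do not have both ends on one of these paths.
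The lower end of such an edge is light or among the top $k$ vertices of its path,
and each vertex is the lower end of at most $k$ of them.
Altogether we have deleted at most
\begin{align*}
	\frac{4nk}{c}+k\left(\frac{4n}{\delta c}+k\ell\right)\leq\frac{5nk}{\delta^2c}
\end{align*}
edges. So all but at most $10n/(\delta^3c)$ vertices
still have degree at least $(1-\delta)k$.
At such a vertex, at most $(1-3\delta)k$ of the remaining edges lead down its path.
Thus at least $\delta k$ of them lead up and have span greater than $\delta k$.

Call a vertex \emph{good} if it is the lower end of a remaining edge
that has span greater than $\delta k$ and lies in $G_p$.
Fix one such edge and call it the \emph{jump} of the vertex.
Each vertex of degree at least $(1-\delta)k$ is good with probability at least
$1-e^{-\delta c}$, independently of the others.
By Chebyshev's inequality, a.a.s.\ at most $11n/(\delta^3c)=11\delta n/256$
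vertices are not good.

Cut the $\ell$ paths into disjoint subpaths of $3k$ vertices.
This leaves at most $4n/(\delta c)+3k\ell\leq n/2$ vertices of $G$ uncovered.
By averaging, one of these subpaths, say $v_1\ldots v_{3k}$ from bottom to top,
has fewer than $h=\lfloor\delta k/2\rfloor$ vertices that are not good.

We maintain an index $j$ and a cycle of $G_p$ within $\{v_1,\ldots,v_j\}$
that contains all good vertices of this set as well as the path $v_{j-h}\ldots v_j$.
The jump of the lowest good vertex closes a first such cycle.
While $j\leq2k$, let $v_i$ be the highest good vertex with $i<j$.
Then $i\geq j-h$, so the jump of $v_i$ ends at a vertex $v_{j'}$
with $j+h\leq j'\leq3k$.
Replace the subpath $v_i\ldots v_j$ of the cycle by $v_iv_{j'}v_{j'-1}\ldots v_j$.
No good vertex is lost, so we may continue with $j'$ in place of $j$.
Eventually $j>2k$, and the cycle has length at least $2k-h>k$.
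\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS81}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi,
\emph{The longest path in a random graph},
Combinatorica \textbf{1} (1981), 1--12.

\bibitem{AF21}
M.~Anastos and A.~Frieze,
\emph{A scaling limit for the length of the longest cycle in a sparse random graph},
J. Combin. Theory Ser. B \textbf{148} (2021), 184--208.

\bibitem{AV79}
D.~Angluin and L.~G. Valiant,
\emph{Fast probabilistic algorithms for Hamiltonian circuits and matchings},
J. Comput. System Sci. \textbf{18} (1979), 155--193.

\bibitem{BKS12}
I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov,
\emph{The size Ramsey number of a directed path},
J. Combin. Theory Ser. B \textbf{102} (2012), 743--755.

\bibitem{Bol82}
B.~Bollob\'as,
\emph{Long paths in sparse random graphs},
Combinatorica \textbf{2} (1982), 223--228.

\bibitem{BFF84}
B.~Bollob\'as, T.~I. Fenner and A.~M. Frieze,
\emph{Long cycles in sparse random graphs},
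Graph theory and combinatorics (Cambridge, 1983), Academic Press, London, 1984, 59--64.

\bibitem{CMW26}
M.~Christoph, A.~M\"uyesser and Y.~Wigderson,
\emph{Robustness and hyperstability for the Erd\H{o}s--Gallai theorem},
arXiv:2607.02483 (2026).

\bibitem{EJ18}
S.~Ehard and F.~Joos,
\emph{Paths and cycles in random subgraphs of graphs with large minimum degree},
Electron. J. Combin. \textbf{25}(2) (2018), P2.31.
Our comparisons refer to the preprint arXiv:1510.09166.

\bibitem{Veg79}
W.~Fernandez de la Vega,
\emph{Long paths in random graphs},
Studia Sci. Math. Hungar. \textbf{14} (1979), 335--340.

\bibitem{Fri86}
A.~M. Frieze,
\emph{On large matchings and cycles in sparse random graphs},
Discrete Math. \textbf{59} (1986), 243--256.

\bibitem{GNS17}
R.~Glebov, H.~Naves and B.~Sudakov,
\emph{The threshold probability for long cycles},
Combin. Probab. Comput. \textbf{26} (2017), 208--247.

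\bibitem{Kri15}
M.~Krivelevich,
\emph{Long paths and Hamiltonicity in random graphs},
Random Graphs, Geometry and Asymptotic Structure, Cambridge University Press, 2016;
arXiv:1507.00205.

\bibitem{KLS15}
M.~Krivelevich, C.~Lee and B.~Sudakov,
\emph{Long paths and cycles in random subgraphs of graphs with large minimum degree},
Random Structures Algorithms \textbf{46} (2015), 320--345.

\bibitem{KS13}
M.~Krivelevich and B.~Sudakov,
\emph{The phase transition in random graphs: a simple proof},
Random Structures Algorithms \textbf{43} (2013), 131--138.

\bibitem{Pos76}
L.~P\'osa,
\emph{Hamiltonian circuits in random graphs},
Discrete Math. \textbf{14} (1976), 359--364.

\bibitem{Rio14}
O.~Riordan,
\emph{Long cycles in random subgraphs of graphs with large minimum degree},
Random Structures Algorithms \textbf{45} (2014), 764--767.

\end{thebibliography}
\end{document}
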